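# Base station coordination on the downlink: Exact and large system capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Shannon capacity of a multicell downlink whose base stations (BSs) have multiple antennas and know every channel, but do not share user data. We give an explicit condition on the channels under which the sum capacity is achieved exactly, at every signal to noise ratio (SNR), by dirty paper coding within each cell, with interference from other cells treated as noise. The numbers of cells and users are arbitrary. In Rayleigh fading the condition holds with high probability once the arrays are large enough, provided each user is attached to its strongest BS. We then let the number of users per cell, $K$, and of antennas per BS, $N$, grow with $K/N\to\beta$, and obtain the sum and max-min capacities in closed form. For two cells with cross gain $\epsilon$, the formula holds at every SNR if $\epsilon(1+\sqrt\beta)^2<1-2\beta$. For larger networks it holds under an effective bandwidth condition that is uniform in the number of cells. Some restriction is necessary: if $\epsilon\beta>1-2\beta>0$, lattice precoding does strictly better at high SNR.

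## I. Introduction

### A. Problem scope

A BS with several antennas serving an isolated cell forms a Gaussian broadcast channel, whose capacity region is achieved by dirty paper coding (DPC) [2]. The same theory covers several BSs that pool their data. A much cheaper form of cooperation is *coordination* [3], [4], in which the BSs exchange channel state information but each message is held by one BS only. The result is an interfering broadcast channel, and its capacity is unknown.

Zakhour and Hanly [1] quantified the value of coordination for linear precoders. In a two-cell Rayleigh model they found the limiting max-min rate, and expressed it through effective bandwidths. Their analysis gives no upper bound for other codes. A better scheme might split messages, let users decode part of the interference, or align interference on a lattice.

We ask what the best rate is when all codes are allowed, and prove three results.

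1. For a finite network under a total power constraint, Theorem 1 gives the exact sum capacity at all SNRs, under a condition that compares the cross channels with the users' zero-forcing gains.
2. Theorem 2 gives the large system capacity of the model of [1], and of its extension to any number of cells, under per-BS power constraints.
3. Theorem 3 shows that the formula fails close to the loading $\beta=1/2$. With Theorem 2, it shows that the cross gain up to which the two-cell formula holds at all SNRs is of exact order $1-2\beta$ as $\beta\uparrow1/2$.

The cross gains are not required to vanish as the SNR or the system size grows.

### B. Related work

The sum capacity of a single cell is obtained from Sato's bound [6], in which the receivers cooperate and their noises are correlated unfavorably, together with uplink-downlink duality [7]–[9].

For interference channels, a genie with correlated noise, refining that of [10], shows that sufficiently weak interference should be treated as noise [11]–[13]. Extensions to two multi-antenna links appear in [14]–[16], mostly under conditions that involve the input covariances. The closest result to ours is due to Annapureddy and Veeravalli [15]. They consider two symmetric cells with *one* user each, and show that beamforming is optimal at all SNRs if the cross amplitude is below the sine of the angle between the direct and cross channels. The condition of Theorem 1 reduces to theirs in that case.

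With several users per cell, the optimality results known to us concern degrees of freedom or approximate capacity, for example [17], [18]. Per-cell DPC has been studied as an achievable scheme [19], [20], and its dual uplink is known [21]. Large system rates for such uplinks go back at least to [22], and the linear analysis of [1] was extended in [5]. Our main contribution is the converse.

The converse uses both Sato's bound and a genie. The difficulty is that the interference produced by an unknown code is not Gaussian, so its correlation across receivers cannot simply be prescribed. Lemma 5 handles this by a triangular transport coupling. It rests on Talagrand's inequality [23], which Polyanskiy and Wu [24] used in a different interference channel converse, and it is related to the Zamir–Feder inequality [25]. Theorem 3 uses the lattice strategy of Philosof, Zamir, Erez and Khisti [26].

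**Notation:** Logarithms are natural. We write $\|X\|_B^2=\operatorname{tr}(X^HBX)$, and $\|\cdot\|$ is the Euclidean or operator norm. Differential entropy is $\mathsf h$. For a random matrix $Y$ with $n$ columns,
$$\mathsf D(Y\|\Sigma)=n\log\det(\pi\Sigma)+\mathbb E\|Y\|^2_{\Sigma^{-1}}-\mathsf h(Y)\tag{1}$$
is its relative entropy from a matrix with independent $\mathcal{CN}(0,\Sigma)$ columns.

## II. System Model

There are $L\ge2$ cells and $M$ single-antenna users. BS $j$ has $N$ antennas and serves a nonempty set $\mathcal K_j$ of users. User $k$ receives
$$y_k=\sum_{j=1}^L h_{kj}x_j+z_k,\qquad z_k\sim\mathcal{CN}(0,1).$$
The channels $h_{kj}\in\mathbb C^{1\times N}$ are fixed and known everywhere. The rows $h_{kj}$ with $k\in\mathcal K_j$ form the matrix $H_j$, and those with $k\notin\mathcal K_j$ form $G_j$.

Messages are independent, and BS $j$ knows only those of its own users. We write $C_{\rm sum}$ for the sum capacity and $C_{\rm sym}$ for the largest rate achievable by all users at once. In Section IV the average total power of the BSs is at most $P_{\rm tot}$.

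Sections V and VI use the *homogeneous Rayleigh model*. Each cell has $K$ users, and each BS has power $NP$. Channel entries are independent, with law $\mathcal{CN}(0,1/N)$ within a cell and $\mathcal{CN}(0,\epsilon_{ij}/N)$ from BS $j$ to cell $i\ne j$. Every row and every column of $(\epsilon_{ij})_{i\ne j}$ consists of the same positive numbers $\epsilon_1,\dots,\epsilon_{L-1}$ in some order. For $L=2$ this is the model of [1] at SNR $P$, with a factor $\sqrt N$ moved from the channels to the inputs.

## III. Coordinated Dirty Paper Coding: Primal Problem

In *coordinated DPC*, each BS orders its users and assigns user $k$ a Gaussian signal of covariance $Q_{(k)}$. Signals of earlier users in the same cell are precancelled [27], [7], and everything else is treated as noise. User $k\in\mathcal K_j$ achieves $\log(1+\mathrm{SINR}_k)$, where
$$\mathrm{SINR}_k=\frac{h_{kj}Q_{(k)}h_{kj}^H}{1+\sum_{l\in\mathcal K_j,\,l>k}h_{kj}Q_{(l)}h_{kj}^H+\sum_{i\ne j}\sum_{l\in\mathcal K_i}h_{ki}Q_{(l)}h_{ki}^H}.\tag{2}$$
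Maximizing the sum rate over the covariances is a nonconvex problem, and its value is in general only a lower bound on $C_{\rm sum}$.

## IV. Solution via Duality Theory

### A. Dual uplink problem

Give user $k$ a dual power $\lambda_k\ge0$, and define
$$A_j=I+\sum_{k\notin\mathcal K_j}\lambda_kh_{kj}^Hh_{kj},\qquad T_j=A_j+\sum_{k\in\mathcal K_j}\lambda_kh_{kj}^Hh_{kj},\qquad Q_j=A_j^{-1}-T_j^{-1}.$$
The sum rate of the dual uplink is
$$f(\lambda)=\sum_j\big(\log\det T_j-\log\det A_j\big).$$
For $k\in\mathcal K_j$, its partial derivative is
$$\nu_k=\frac{\partial f}{\partial\lambda_k}=h_{kj}T_j^{-1}h_{kj}^H-\sum_{i\ne j}h_{ki}Q_ih_{ki}^H.\tag{3}$$
Summing gives
$$\sum_k\lambda_k\nu_k=\sum_j\operatorname{tr}\big[(T_j-I)T_j^{-1}-(A_j-I)A_j^{-1}\big]=\sum_j\operatorname{tr}Q_j.\tag{4}$$

By duality [21], the best sum rate of coordinated DPC is the maximum of $f$ subject to $\sum_k\lambda_k\le P_{\rm tot}$. We need the following explicit form. For $\mathcal S\subset\mathcal K_j$, put $T_{j,\mathcal S}=A_j+\sum_{l\in\mathcal S}\lambda_lh_{lj}^Hh_{lj}$.

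**Proposition 1 (Achievable rates).** *Let $\kappa>0$ satisfy $\kappa\nu_k\ge1$ whenever $\lambda_k>0$. For any encoding orders, coordinated DPC achieves the rates*
$$r_k=\log\big(1+\lambda_kh_{kj}T_{j,\{l<k\}}^{-1}h_{kj}^H\big),\qquad k\in\mathcal K_j,$$
*with covariance $\kappa Q_j$ at BS $j$. These rates sum to $f(\lambda)$.*

*Proof:* Take $Q_{(k)}=\kappa(T_{j,\{l<k\}}^{-1}-T_{j,\{l\le k\}}^{-1})\succeq0$. Within cell $j$ these sum to $\kappa Q_j$. Suppose $\lambda_k>0$, and let $a=h_{kj}T_{j,\{l<k\}}^{-1}h_{kj}^H$. By (3), the denominator of (2) is at most
$$\kappa h_{kj}T_{j,\{l\le k\}}^{-1}h_{kj}^H=\frac{\kappa a}{1+\lambda_ka}.$$
The numerator is $\kappa a-\kappa a/(1+\lambda_ka)$, so $\mathrm{SINR}_k\ge\lambda_ka$. The sum of the rates telescopes by the matrix determinant lemma. ∎

### B. A converse from the dual variables

The same dual variables can bound the rate of every code. Assume that each $H_j$ has full row rank, and put
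$$F_j=H_jA_j^{-1}H_j^H,\qquad V_j=A_j^{-1}H_j^HF_j^{-1}.$$
For each BS $j$, partition the users outside its cell into *groups*. For a group $g$ of BS $j$, let $G_g$ have rows $h_{kj}$, $k\in g$, and let $C_g=G_gV_j$. Given positive numbers $w_g$ and $\omega_k$, define
$$E_g=\operatorname{diag}(1/\omega_k)_{k\in g}-w_g^{-1}C_gF_jC_g^H.$$

We call $\lambda$ *certified* if the groups and these numbers can be chosen to satisfy the following conditions.

- **(C0)** Every $E_g$ is positive definite. The weights $w_g$ of the groups of any one BS sum to at most 1, and so do the weights of the groups containing any one user.
- **(C1)** For each $j$ and each $v\in\ker H_j$, $\ \sum_{g\text{ of BS }j}\|G_gv\|^2_{E_g^{-1}}\le\|v\|^2_{A_j}$.
- **(C2)** For each group $g$ of BS $j$ and each $k\in\mathcal K_j$, $\ \lambda_k+\big[F_j^{-1}+w_g^{-1}C_g^HE_g^{-1}C_g\big]_{kk}\le\omega_k$.

**Proposition 2 (Converse).** *If $\lambda\ne0$ is certified, then*
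$$C_{\rm sum}\le f(\lambda)+P_{\rm tot}\max_k\nu_k-\sum_k\lambda_k\nu_k.\tag{5}$$

*Proof:* See Appendix D. ∎

The proof balances two effects. A BS can help other cells by making its interference non-Gaussian, but doing so lowers the entropy received in its own cell. Under (C0)–(C2), the same sum of relative entropies bounds the gain from above and the loss from below.

As a check, take two scalar links with direct gain 1, cross amplitude $h$, $\lambda=(P,P)$, $w_g=1$ and $\omega_1=\omega_2$. The conditions can then be met exactly when $|h|(1+|h|^2P)\le1/2$, which is the condition of [11]–[13].

### C. Exact sum capacity

Suppose that at each BS the $M$ channel vectors are linearly independent. For $k\in\mathcal K_j$, let $\zeta_k$ be the squared distance from $h_{kj}$ to the span of $\{h_{lj}:l\ne k\}$. This is the gain of user $k$ when its BS zero forces all other users in the network. Let $\rho<1$ be the largest, over $j$, of the cosine of the smallest angle between the row spaces of $H_j$ and $G_j$. Define
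$$\eta=\frac{1-(L-1)\rho^2}{(1-\rho^2)\big(1+(L-2)\rho^2\big)}.$$
For two cells, $\eta=1$.

**Theorem 1 (Sum capacity of the coordinated downlink).** *Assume that $\eta>0$ and*
$$G_jG_j^H\preceq\eta\,\operatorname{diag}(\zeta_k)_{k\notin\mathcal K_j},\qquad j=1,\dots,L.\tag{6}$$
*Then every $\lambda\ge0$ is certified, and for every $P_{\rm tot}>0$,*
$$C_{\rm sum}=\max\Big\{f(\lambda):\ \lambda\ge0,\ \sum_k\lambda_k\le P_{\rm tot}\Big\}.\tag{7}$$
*Coordinated DPC achieves this rate. Every Karush–Kuhn–Tucker (KKT) point of (7) is a global maximizer.*

*Proof:* See Appendix E. ∎

Condition (6) involves neither the power nor the solution of an optimization problem. It is satisfied by large arrays with arbitrary path losses, as long as each user hears its own BS best.

**Corollary 1 (Large arrays).** *Let $h_{kj}\sim\mathcal{CN}(0,\sigma_{kj}^2I)$ be independent, with positive variances. Suppose that $\sigma_{ki}^2\le\epsilon\sigma_{kj}^2$ for $k\in\mathcal K_j$ and $i\ne j$, where $\epsilon<1$. There is an absolute constant $c$ such that, if $N\ge cLM/(1-\epsilon)^2$, then (7) holds for all $P_{\rm tot}$ with probability at least $1-2L\exp\big(-(1-\epsilon)^2N/(cL)\big)$.*

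*Proof:* See Appendix E. ∎

## V. Large System Results

We now take the homogeneous Rayleigh model and let $N\to\infty$ with $K/N\to\beta>0$. The number of cells, the gains and $P$ are fixed. Put $\bar\lambda=P/\beta$. For $0\le u\le\beta$, let $\gamma(u)$ be the unique positive solution of
$$\frac1{\gamma(u)}=\frac1{\bar\lambda}+\frac{u}{1+\gamma(u)}+\beta\sum_{l=1}^{L-1}\frac{\epsilon_l}{1+\epsilon_l\gamma(u)}.\tag{8}$$
Write $\gamma=\gamma(\beta)$ and $\gamma_0=\gamma(0)$. For two cells, $\gamma$ is the optimal SINR of coordinated linear beamforming found in [1]. Also define
$$\theta_l=\frac{\epsilon_l(1+\bar\lambda)}{1+\epsilon_l\bar\lambda},\qquad b=\beta\Big(1+\sum_l\theta_l\Big).$$

**Theorem 2 (Large system capacity).** *There is an absolute constant $c$ with the following property. Suppose that either*

*(i) $L=2$ and $\epsilon(1+\sqrt\beta)^2<1-2\beta$, with $P$ arbitrary; or*

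*(ii) $\max_l\epsilon_l+c\sqrt b\le1$, with $L$ arbitrary.*

*Then $C_{\rm sum}/(LK)$ and $C_{\rm sym}$ both converge almost surely to*
$$\begin{aligned}R^*&=\frac1\beta\int_0^\beta\log(1+\gamma(u))\,du\\&=\log(1+\gamma)+\sum_l\log\frac{1+\epsilon_l\gamma}{1+\epsilon_l\gamma_0}+\frac1\beta\log\frac{\gamma_0}{\gamma}-\frac{\gamma_0-\gamma}{P}.\end{aligned}\tag{9}$$

*Proof:* See Appendix F. ∎

The optimal scheme uses equal dual powers. Its beams are the generalized regularized zero-forcing beams of [1], except that each beam ignores the own-cell users encoded after it. A user therefore sees an own-cell loading $u$ between $0$ and $\beta$, according to its place in the order. Linear precoding gives every user the worst of these loadings.

In the terminology of [1], $\theta_l$ is the effective bandwidth of a user in the $l$th neighboring cell relative to that of an own-cell user, both evaluated at SINR $\bar\lambda$. Thus $b$ is an effective loading. When all $\epsilon_l\le1$,
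$$b\le\beta+\sum_l\min\{\beta,(\beta+P)\epsilon_l\}\le L\beta.$$
Hence, if $\max_l\epsilon_l<1$, condition (ii) holds at all SNRs when $L\beta$ is small enough. For a summable sequence of gains below 1 and a fixed SNR, it holds below a positive loading that does not depend on $L$. This includes networks in which a BS has far too few antennas to zero force all users.

## VI. Performance Results

### A. When is lattice precoding better than coordinated DPC?

At high SNR, coordinated DPC nearly nulls the interference at all other-cell users. A BS can instead arrange that its interference at a user is a lattice point, which the user removes by a modulo operation. This costs power, but it frees a spatial dimension for the streams encoded earlier. The exchange is profitable when dimensions are scarce.

**Theorem 3 (Failure of the formula near half loading).** *Let $L=2$, $\beta<1/2$ and $\epsilon\beta>1-2\beta$. There are $\delta>0$ and $P_0$ such that, for every $P\ge P_0$, almost surely*
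$$\liminf_{N\to\infty}\frac1N\Big(C_{\rm sum}-\max\Big\{f(\lambda):\lambda\ge0,\ \sum_k\lambda_k\le2NP\Big\}\Big)\ge\delta.$$

*Proof:* See Appendix G. ∎

In particular, no positive cross gain is small enough to make coordinated DPC optimal at all SNRs for all loadings below $1/2$.

### B. Numerical results

The following table gives the two-cell thresholds, rounded to three decimals.

| $\epsilon$ | (9) is the capacity at every SNR | (9) is exceeded at high SNR |
|---|---|---|
| 0.01 | $\beta<0.486$ | $0.498<\beta<0.5$ |
| 0.1 | $\beta<0.371$ | $0.476<\beta<0.5$ |
| 0.5 | $\beta<0.084$ | $0.400<\beta<0.5$ |

For $\epsilon=0.1$ and $\beta=1/3$, evaluating (8) and (9) gives the following rates in bits per user.

| SNR | Best linear rate of [1] | Capacity |
|---|---|---|
| 0 dB | 1.65 | 1.79 |
| 10 dB | 3.97 | 4.29 |
| 20 dB | 6.79 | 7.28 |

At these operating points, no code can improve on the linear precoder of [1] by as much as 9%.

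## VII. Conclusions

We have found the sum capacity of the multicell downlink without data sharing for an explicit class of channels, at every SNR, and the corresponding large system sum and max-min capacities. In these regimes, rate splitting, interference decoding and alignment add nothing to coordinated DPC. At higher loading, lattice alignment does give a gain.

The capacity remains unknown outside the conditions of Theorems 1 and 2, including the range between the two thresholds of Section VI. We have not determined the whole capacity region, or evaluated the absolute constants in Corollary 1 and Theorem 2(ii).

## Appendix A: Useful Theorems

**Lemma 1 (Talagrand [23]).** *A random vector $B\in\mathbb C^{1\times n}$ with $\mathsf D(B\|v)<\infty$ can be coupled with $\xi\sim\mathcal{CN}(0,vI_n)$ so that $\mathbb E\|B-\xi\|^2\le v\,\mathsf D(B\|v)$.*

**Lemma 2 (Lieb [28]).** *If $B_i\in\mathbb C^{1\times n}$ are independent and centered, $\tau_i>0$ and $\tau=\sum_i\tau_i$, then*
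$$\tau\,\mathsf D\Big(\sum_iB_i\Big\|\tau\Big)\le\sum_i\tau_i\,\mathsf D(B_i\|\tau_i).$$

By (1), this is the entropy power inequality in the form $\mathsf h(\sum_i\sqrt{p_i}X_i)\ge\sum_ip_i\mathsf h(X_i)$, with $p_i=\tau_i/\tau$ and $X_i=B_i/\sqrt{\tau_i}$.

**Lemma 3 (Gaussian matrices [29], [30]).** *Let $Z$ be $m\times N$ with independent $\mathcal{CN}(0,1/N)$ entries. There is an absolute constant $c$ such that the following hold for deterministic $B$.*

*(a) If $m\le N$ and $0\preceq B\preceq I_N$, then with probability at least $1-2e^{-m}$,*
$$\|ZBZ^H-N^{-1}(\operatorname{tr}B)I\|\le c\sqrt{m/N}.$$

*(b) If $B\succeq0$ is $m\times m$, $t\ge1$ and $s=(\operatorname{tr}B+t\|B\|)/N$, then with probability at least $1-2e^{-t}$,*
$$\|B^{1/2}ZZ^HB^{1/2}-B\|\le c\big(\sqrt{s\|B\|}+s\big).$$

Part (a) is Bernstein's inequality applied on a net of the unit sphere. Part (b) is the effective rank bound for sample covariance matrices.

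**Lemma 4 (Rogers [31]).** *For $v>0$ there are lattices in $\mathbb C^n\cong\mathbb R^{2n}$ with covering radius $\sqrt{nv}$ and cell volume $(\pi ev)^ne^{-o(n)}$.*

## Appendix B: Useful Asymptotic Expressions

Take the homogeneous Rayleigh model with all $\lambda_k=\bar\lambda$. Arrange each cell's users on a cycle, and let $\mathcal S$ range over the cyclic intervals of $\mathcal K_j$, including $\emptyset$ and $\mathcal K_j$. The Marchenko–Pastur theorem with unequal weights [32] gives
$$\bar\lambda N^{-1}\operatorname{tr}T_{j,\mathcal S}^{-1}=\gamma(|\mathcal S|/N)+o(1).\tag{10}$$

This holds almost surely, uniformly in $\mathcal S$. Indeed, adding or removing a channel vector changes the trace by at most 1. The mean is therefore Lipschitz in $|\mathcal S|/N$, and Azuma's inequality gives exponential concentration. There are only $O(N^2)$ sets to consider.

Gaussian quadratic forms also concentrate exponentially. Hence, uniformly for $k\in\mathcal K_j\setminus\mathcal S$,
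$$\bar\lambda h_{kj}T_{j,\mathcal S}^{-1}h_{kj}^H=\gamma(|\mathcal S|/N)+o(1).\tag{11}$$
If a vector with entry variance $s/N$ occurs in $T_{j,\mathcal S}$, the Sherman–Morrison formula shows that its quadratic form is instead $s\gamma(u)/(1+s\gamma(u))+o(1)$, where $u=|\mathcal S|/N$.

Substituting in (3) and using (8), we find that, uniformly in $k$,
$$\nu_k\to\bar\nu=\frac1{\bar\lambda}\left[\frac{\gamma}{1+\gamma}+\sum_l\Big(\frac{\epsilon_l\gamma}{1+\epsilon_l\gamma}-\frac{\epsilon_l\gamma_0}{1+\epsilon_l\gamma_0}\Big)\right]=\frac{\gamma_0-\gamma}{\beta\bar\lambda^2}>0.\tag{12}$$
By (10), we also have
$$N^{-1}\operatorname{tr}Q_j\to(\gamma_0-\gamma)/\bar\lambda=P\bar\nu.\tag{13}$$

## Appendix C: A Coupling Result

The next lemma correlates non-Gaussian noises while preserving their marginal laws. Its cost depends only on the diagonal of the inverse of the target covariance.

**Lemma 5.** *Let $\Omega\succ0$ be $m\times m$, and write $\Omega=\Gamma\operatorname{diag}(v_k)\Gamma^H$ with $\Gamma$ unit lower triangular. Then $v_k\ge1/(\Omega^{-1})_{kk}$. Given centered $B_1,\dots,B_m\in\mathbb C^{1\times n}$ with $\mathsf D(B_k\|v_k)<\infty$, there is a random $m\times n$ matrix $\Xi'$ such that:*

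*(a) row $k$ of $\Xi'$ is distributed as $B_k$ plus independent white Gaussian noise of variance $\Omega_{kk}-v_k$;*

*(b) $\mathsf D(\Xi'\|\Omega)\le\sum_k(\Omega^{-1})_{kk}\,v_k\,\mathsf D(B_k\|v_k)$.*

*Proof:* The first assertion follows from $\Omega^{-1}=\Gamma^{-H}\operatorname{diag}(1/v_k)\Gamma^{-1}$.

Couple $B_k$ with $\xi_k\sim\mathcal{CN}(0,v_kI_n)$ by Lemma 1, independently for different $k$. Put $\Delta_k=B_k-\xi_k$ and $\Xi'=\Gamma\xi+\Delta$. Row $k$ of $\Xi'$ equals $B_k+\sum_{l<k}\Gamma_{kl}\xi_l$, which proves (a).

Apply the chain rule to the rows, and condition row $k$ further on $(B_l,\xi_l)_{l<k}$. This gives $\mathsf h(\Xi')\ge\sum_k\mathsf h(B_k)$.

The matrix $\Gamma^H\Omega^{-1}=\operatorname{diag}(1/v_k)\Gamma^{-1}$ has diagonal entries $1/v_k$. Since the pairs $(\xi_k,\Delta_k)$ are independent and centered,
$$\begin{aligned}\mathbb E\|\Xi'\|^2_{\Omega^{-1}}&=\sum_k\mathbb E\left[\frac{\|\xi_k\|^2+2\operatorname{Re}\,\Delta_k\xi_k^H}{v_k}+(\Omega^{-1})_{kk}\|\Delta_k\|^2\right]\\&=\sum_k\left[\frac{\mathbb E\|B_k\|^2}{v_k}+\Big((\Omega^{-1})_{kk}-\frac1{v_k}\Big)\mathbb E\|\Delta_k\|^2\right].\end{aligned}$$
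Using (1) and $\det\Omega=\prod_kv_k$, we obtain
$$\mathsf D(\Xi'\|\Omega)\le\sum_k\left[\mathsf D(B_k\|v_k)+\Big((\Omega^{-1})_{kk}-\frac1{v_k}\Big)\mathbb E\|\Delta_k\|^2\right].$$
The coefficient of $\mathbb E\|\Delta_k\|^2$ is nonnegative, so Lemma 1 gives (b). ∎

## Appendix D: Proof of Proposition 2

Consider a code of length $n$, with independent inputs $X_j\in\mathbb C^{N\times n}$. We may assume they are centered, since subtracting the means only saves power.

By (4), $\nu^*=\max_k\nu_k$ is positive. Multiply all signals by $\sqrt{\nu^*}$. The receiver noise now has variance $\nu^*$, and
$$\sum_j\mathbb E\|X_j\|_I^2\le n\nu^*P_{\rm tot}.$$
Let $\mathcal I_j$ be the sum, over the users in cell $j$, of the mutual information between a user's message and its received sequence. By Fano's inequality, it suffices to bound $n^{-1}\sum_j\mathcal I_j$ by the right side of (5).

*Gaussian reference laws*

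Let $D_j=\operatorname{diag}(\lambda_k)_{k\in\mathcal K_j}$ and $\Sigma_j=(F_j^{-1}+D_j)^{-1}$. The matrix inversion lemma gives
$$\Sigma_j=H_jT_j^{-1}H_j^H,\qquad Q_j=V_j(F_j-\Sigma_j)V_j^H.\tag{14}$$
For a group $g$ of BS $j$ and a matrix $R\succ0$, let $\mathcal M_g(R)$ be the covariance of $(y,\ C_gy+e)$, where $y\sim\mathcal{CN}(0,R)$ and $e\sim\mathcal{CN}(0,w_gE_g)$ are independent.

When $R=F_j$, the second component has covariance $\operatorname{diag}(w_g/\omega_k)_{k\in g}$. When $R=\Sigma_j$, by (14) it has covariance
$$\operatorname{diag}(w_g/\omega_k)_{k\in g}-G_gQ_jG_g^H\succ0.\tag{15}$$
Let $U_g$ be independent of the inputs, with independent Gaussian columns of covariance (15). Define the genie signal $S_g=G_gX_j+U_g$. For its row $S_{gk}$, put
$$a_{gk}=\mathsf D(S_{gk}\,\|\,w_g/\omega_k),\qquad k\in g.$$
These numbers are finite, because each row has finite power and contains independent Gaussian noise.

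*Construction of the receiver noise*

Fix $j$ and a group $g$ of BS $j$. We also allow $g$ to be empty, in which case there is no genie and all terms involving $g$ are absent.

Under $\mathcal M_g(\Sigma_j)$, the conditional mean of the first component is $W$ times the second, for some matrix $W$. Its conditional covariance $\Omega$ satisfies
$$\Omega^{-1}=D_j+F_j^{-1}+w_g^{-1}C_g^HE_g^{-1}C_g.$$
By (C2), $(\Omega^{-1})_{kk}\le\omega_k$. This remains true for the empty group, since the omitted term is positive semidefinite. The numbers $v_k$ of Lemma 5 therefore satisfy $v_k\ge1/\omega_k$.

A user $k\in\mathcal K_j$ lies in exactly one group $g'$ of each other BS. Let $B_k$ be the sum of independent copies of these rows $S_{g'k}$ and of white Gaussian noise of variance
$$v_k-\sum_{g'\ni k}w_{g'}/\omega_k.$$
This variance is nonnegative by (C0). Lemma 2 gives
$$v_k\,\mathsf D(B_k\|v_k)\le\omega_k^{-1}\sum_{g'\ni k}w_{g'}a_{g'k}.$$

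Take $\Xi'$ from Lemma 5, independent of $U_g$ and of the messages and input of BS $j$. Set $\Xi=WU_g+\Xi'$. Since $U_g$ has exactly its reference law,
$$\mathsf D\big((\Xi,U_g)\|\mathcal M_g(\Sigma_j)\big)=\mathsf D(\Xi'\|\Omega)\le\sum_{k\in\mathcal K_j}\sum_{g'\ni k}w_{g'}a_{g'k}=:\mathcal A_j.\tag{16}$$

Row $k$ of $\Xi$ is distributed as the true interference $\sum_{i\ne j}h_{ki}X_i$ plus independent white Gaussian noise. By (3), (14) and (15), the variance of that noise is
$$(\Sigma_j)_{kk}-\sum_{i\ne j}h_{ki}Q_ih_{ki}^H=\nu_k\le\nu^*.$$
In particular, the quantity
$$\mathcal B_j:=\mathbb E\|\Xi\|^2_{D_j}=\sum_{k\in\mathcal K_j}\lambda_k\Big(n\nu_k+\sum_{i\ne j}\mathbb E\|h_{ki}X_i\|^2\Big)\tag{17}$$
does not depend on $g$.

*Bound for one cell*

Let $Y=H_jX_j+\Xi$. Adding independent noise of variance $\nu^*-\nu_k$ to row $k$ of $Y$ reproduces the joint law of user $k$'s message and output. Because the messages are independent,
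$$\mathcal I_j\le I(X_j;Y,S_g)=\mathsf h(Y,S_g)-\mathsf h(\Xi,U_g).\tag{18}$$

Put $X_j^\perp=(I-V_jH_j)X_j$. Its columns lie in $\ker H_j$, and
$$S_g-C_gY=G_gX_j^\perp+(U_g-C_g\Xi).$$
The quadratic form of $\mathcal M_g(R)^{-1}$ at $(y,s)$ is
$$\|y\|^2_{R^{-1}}+w_g^{-1}\|s-C_gy\|^2_{E_g^{-1}}.$$
Moreover,
$$\frac{\det\mathcal M_g(F_j)}{\det\mathcal M_g(\Sigma_j)}=\det(I+D_jF_j)=\frac{\det T_j}{\det A_j}.$$

Apply (1) to the two entropies in (18), with references $\mathcal M_g(F_j)$ and $\mathcal M_g(\Sigma_j)$. Since $X_j$ is centered and independent of $(\Xi,U_g)$, and $F_j^{-1}-\Sigma_j^{-1}=-D_j$, we get
$$\begin{aligned}\mathcal I_j\le{}&n\log\frac{\det T_j}{\det A_j}+\mathbb E\|H_jX_j\|^2_{F_j^{-1}}+w_g^{-1}\mathbb E\|G_gX_j^\perp\|^2_{E_g^{-1}}-\mathcal B_j\\&-\mathsf D\big((Y,S_g)\|\mathcal M_g(F_j)\big)+\mathsf D\big((\Xi,U_g)\|\mathcal M_g(\Sigma_j)\big).\end{aligned}\tag{19}$$
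The last relative entropy is at most $\mathcal A_j$, by (16). The preceding one is at least $\sum_{k\in g}a_{gk}$. To see this, discard $Y$, and note that the reference law of $S_g$ is a product over its rows.

Now average (19) over the groups of BS $j$ with weights $w_g$, giving any remaining weight to the empty group. We have $V_j^HA_jV_j=F_j^{-1}$ and $V_j^HA_jX_j^\perp=0$, so
$$\|X_j\|^2_{A_j}=\|H_jX_j\|^2_{F_j^{-1}}+\|X_j^\perp\|^2_{A_j}.$$
Together with (C1), this yields
$$\mathcal I_j\le n\log\frac{\det T_j}{\det A_j}+\mathbb E\|X_j\|^2_{A_j}-\mathcal B_j+\mathcal A_j-\sum_{g\text{ of BS }j}\ \sum_{k\in g}w_ga_{gk}.\tag{20}$$

*Sum over the cells*

When (20) is summed over $j$, each $w_ga_{gk}$ appears twice. It has a plus sign in the cell of user $k$, and a minus sign in the cell whose BS owns $g$. These terms cancel. By (17) and the definition of $A_j$,
$$\sum_j\big(\mathbb E\|X_j\|^2_{A_j}-\mathcal B_j\big)=\sum_j\mathbb E\|X_j\|_I^2-n\sum_k\lambda_k\nu_k.$$
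The power constraint now gives (5). ∎

## Appendix E: Proof of Theorem 1 and Corollary 1

*Every $\lambda$ is certified*

Give each BS a single group, of weight $1/(L-1)$. Put
$$t=\frac{\rho^2}{1-\rho^2},\qquad\alpha=(L-2)t,\qquad\sigma=1+(L-2)\rho^2,\qquad\omega_k=\lambda_k+\frac{\sigma}{\zeta_k}.$$
Then $\eta=(1-\alpha)/\sigma$, so $\alpha<1$.

Fix a BS and drop its index. Let $B$ be $H$ stacked above $G$, let $\bar D=\operatorname{diag}(\lambda_k)_{k\notin\mathcal K}$, and let $J=(GG^H)^{-1}$. Let $\Pi$ be the orthogonal projection onto $\ker G$. The upper left block of $(BB^H)^{-1}$ is $\Phi=(H\Pi H^H)^{-1}$, and $\Phi_{kk}=1/\zeta_k$.

The matrix inversion lemma gives $\Sigma_0:=GA^{-1}G^H=(J+\bar D)^{-1}$ and $GA^{-1}=\Sigma_0JG$. It also gives
$$(BA^{-1}B^H)^{-1}=\begin{pmatrix}F&FC^H\\CF&\Sigma_0\end{pmatrix}^{-1}=(BB^H)^{-1}+\begin{pmatrix}0&0\\0&\bar D\end{pmatrix}.\tag{21}$$
Let $\Sigma_\perp=\Sigma_0-CFC^H\succ0$. The lower right block of (21) is $\Sigma_\perp^{-1}$. Comparing upper left blocks gives
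$$F^{-1}+C^H\Sigma_\perp^{-1}C=\Phi.\tag{22}$$
The right side does not depend on $\lambda$, which is why (6) does not involve the SNR.

By the definition of $\rho$, we have $H(I-\Pi)H^H\preceq\rho^2HH^H$. Since $\Pi\preceq A^{-1}\preceq I$, it follows that
$$(1-\rho^2)HH^H\preceq\Phi^{-1}\preceq F\preceq HH^H.\tag{23}$$
As $G^HJG=I-\Pi$, we obtain $\|F^{-1/2}HG^HJ^{1/2}\|^2\le t$. Hence
$$CFC^H=\Sigma_0JGH^HF^{-1}HG^HJ\Sigma_0\preceq t\,\Sigma_0J\Sigma_0.$$

Condition (6) says that $\sigma\operatorname{diag}(1/\zeta_k)_{k\notin\mathcal K}\preceq(1-\alpha)J$. Therefore
$$\operatorname{diag}(1/\omega_k)_{k\notin\mathcal K}\succeq(\Sigma_0^{-1}-\alpha J)^{-1}\succeq\Sigma_0+\alpha\Sigma_0J\Sigma_0\succeq\Sigma_0+(L-2)CFC^H.$$
Thus $E\succeq\Sigma_\perp$, and (C0) holds.

For $v\in\ker H$, the inequality $B^H(BA^{-1}B^H)^{-1}B\preceq A$ gives $\|Gv\|^2_{\Sigma_\perp^{-1}}\le\|v\|^2_A$. This implies (C1).

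Finally, (23) gives $F^{-1}\succeq(1-\rho^2)\Phi$. With (22),
$$F^{-1}+(L-1)C^HE^{-1}C\preceq\Phi+(L-2)(\Phi-F^{-1})\preceq\sigma\Phi.$$
Taking diagonal entries gives (C2).

*The bounds meet*

A maximizer in (7) exists and is a KKT point. At any KKT point there is $\mu\ge0$ such that $\nu_k\le\mu$ for all $k$, with equality when $\lambda_k>0$, and $\mu(P_{\rm tot}-\sum_k\lambda_k)=0$.

The point $\lambda=0$ fails these conditions, because all $\nu_k$ are positive there. So $\lambda\ne0$, and (4) gives $\mu>0$ and $\sum_k\lambda_k=P_{\rm tot}$.

Proposition 2 now gives $C_{\rm sum}\le f(\lambda)$. Proposition 1 with $\kappa=1/\mu$ achieves $f(\lambda)$, and by (4) it uses total power $P_{\rm tot}$. Hence $f(\lambda)=C_{\rm sum}$ at every KKT point. ∎

*Proof of Corollary 1*

Let $\delta=(1-\epsilon)/(8\sqrt L)$. Apply Lemma 3(b) with $B=I$ and $t$ a small constant multiple of $\delta^2N$. With the stated probability, at every BS $j$ the Gram matrix of the vectors $h_{kj}/(\sigma_{kj}\sqrt N)$ is within $\delta$ of $I$ in operator norm.

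On this event, $\rho\le\delta/(1-\delta)\le2\delta$, and $\zeta_k\ge(1-\delta)N\sigma_{kj}^2$ for $k\in\mathcal K_j$. Consequently,
$$G_jG_j^H\preceq\epsilon\,\frac{1+\delta}{1-\delta}\operatorname{diag}(\zeta_k)_{k\notin\mathcal K_j}.$$
Condition (6) follows, because
$$\epsilon\,\frac{1+\delta}{1-\delta}\le\epsilon+3\delta\le1-8L\delta^2\le1-2L\rho^2\le\eta.\qquad∎$$

## Appendix F: Proof of Theorem 2

Throughout, $\lambda_k=\bar\lambda$ for all $k$. All statements hold almost surely for large $N$.

*Achievability*

Apply Proposition 1 with $\kappa=1/\min_k\nu_k$. By (12) and (13), each BS uses power $NP(1+o(1))$. Scaling all covariances by $1-o(1)$ meets the per-BS constraints and costs $o(1)$ in each rate.

Share time equally among the $K$ cyclic encoding orders, so that each user occupies each position once. By (11), every user obtains the rate
$$\frac1K\sum_{p=0}^{K-1}\log\big(1+\gamma(p/N)\big)+o(1)=R^*+o(1).$$
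The same computation shows that $f(\lambda)/(LK)\to R^*$.

To evaluate the integral in (9), let
$$\Psi(u,s)=u\log(1+s)+\beta\sum_l\log(1+\epsilon_ls)-\log s+s/\bar\lambda.$$
Equation (8) says that $\partial_s\Psi=0$ at $s=\gamma(u)$. Hence $\frac{d}{du}\Psi(u,\gamma(u))=\log(1+\gamma(u))$, and the closed form follows.

*Converse*

If $\lambda$ is certified, Proposition 2 with $P_{\rm tot}=LNP$, together with (12), gives
$$LKC_{\rm sym}\le C_{\rm sum}\le f(\lambda)+o(N).$$
It remains to certify $\lambda$ in the two cases.

*Case (i)*

We have $\|G_j\|^2\to\epsilon(1+\sqrt\beta)^2$ [32]. Each $N\zeta_k$ is a sum of $N-2K+1$ independent unit exponentials, so $\min_k\zeta_k\to1-2\beta$. Thus (6) holds, and Theorem 1 applies.

*Case (ii)*

Here $O(\cdot)$ hides absolute constants only. Taking $c$ large makes $b$ smaller than any required absolute constant. Also $\epsilon_l\le\theta_l\le1$.

Let the groups of each BS be the other cells. Give the cell reached with gain $\epsilon_l$ the weight $w_l=\theta_l/\sum_i\theta_i$. By homogeneity, both sums of weights in (C0) equal 1.

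Fix a BS and drop its index. Let $G_l$ be its channel to the $l$th group, and let $A_{-l}=A-\bar\lambda G_l^HG_l$. By (8) and (10),
$$N^{-1}\operatorname{tr}A_{-l}^{-1}\ge N^{-1}\operatorname{tr}A^{-1}\to\gamma_0/\bar\lambda\ge1-b.$$
Apply Lemma 3(a) to $H$ with $B=A^{-1}$. Apply it also to $H$ stacked above $G_l/\sqrt{\epsilon_l}$, with $B=A_{-l}^{-1}$. In each case $B$ is independent of the Gaussian matrix, and we obtain
$$\|F-I\|=O(\sqrt b),\qquad G_lA_{-l}^{-1}G_l^H\succeq\tfrac12\epsilon_lI,\qquad\|G_lA_{-l}^{-1}H^H\|^2=O(\beta\epsilon_l).$$
Since
$$C_lF^{1/2}=(I+\bar\lambda G_lA_{-l}^{-1}G_l^H)^{-1}G_lA_{-l}^{-1}H^HF^{-1/2},$$
it follows that
$$e_l:=\frac{\|C_lFC_l^H\|}{w_l}=\frac{O(\beta\epsilon_l)}{w_l(1+\epsilon_l\bar\lambda)^2}=\frac{O(b)}{(1+\bar\lambda)(1+\epsilon_l\bar\lambda)}.\tag{24}$$

Set all $\omega_k=\omega=\bar\lambda+\phi$, where $\phi\in[1,2]$ is to be chosen. By (24), $\omega e_l=O(b)\le1/2$, uniformly in $\phi$. Thus $E_l\succ0$, which completes (C0), and
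$$E_l^{-1}\preceq\frac{\omega}{1-\omega e_l}I\preceq(\omega+2\omega^2e_l)I.$$
Next,
$$\|F^{-1}+w_l^{-1}C_l^HE_l^{-1}C_l\|\le\|F^{-1}\|(1+2\omega e_l)=1+O(\sqrt b).$$
So (C2) holds for a choice $\phi=1+O(\sqrt b)$.

For (C1), put $\alpha_l=\phi+2\omega^2e_l$. Then
$$\sum_lG_l^HE_l^{-1}G_l\preceq A-I+\sum_l\alpha_lG_l^HG_l.$$
By (24), $\alpha_l\epsilon_l=\phi\epsilon_l+O(b)\theta_l$. The last sum therefore has the form $Z^HBZ$, where $Z$ is as in Lemma 3 and $B$ is diagonal, with
$$\|B\|\le\max_l\epsilon_l+O(\sqrt b),\qquad N^{-1}\operatorname{tr}B=O(b).$$
Replacing $e_l$ by its upper bound (24) makes $B$ deterministic. Lemma 3(b) with $t=K$ then gives
$$\|Z^HBZ\|\le\max_l\epsilon_l+O(\sqrt b).$$
This is at most 1 when $c$ is large enough, which proves (C1). ∎

## Appendix G: Proof of Theorem 3

*A lattice scheme*

Fix $0<a<\beta$. In each cell, call $J=\lfloor aN\rfloor$ users *aligned* and the rest *ordinary*. Each BS lists its $2K$ channel vectors in the following order:

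1. the ordinary users of the other cell;
2. its own ordinary users;
3. its own aligned users;
4. the aligned users of the other cell.

Gram–Schmidt orthogonalization gives orthonormal beams $q_1,\dots,q_{2K}$. The $m$th channel annihilates $q_{m'}$ for $m'>m$, and has gain $\ell_m>0$ on $q_m$. By concentration of gamma variables, almost surely and uniformly in $m$, we have $\ell_m^2=1-m/N+o(1)$ for own users and $\ell_m^2=\epsilon(1-m/N)+o(1)$ for the others.

The BS sends $\sum_{m>K-J}q_ms_m$, with $s_m\in\mathbb C^{1\times n}$. The ordinary users of the other cell receive nothing from it. The user in any later position $m$ receives $\ell_ms_m+t_m$, where $t_m$ depends only on earlier streams of this BS.

Give user $k$ a lattice $\mathcal L_k$ from Lemma 4 with parameter $v_k$, and a message symbol $u_k\in\mathbb C^n/\mathcal L_k$. Each BS chooses its streams in order. For its own user $k$, it sets
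$$\ell_ms_m=(u_k-t_m)\bmod\mathcal L_k.$$
For an aligned user $k$ of the other cell, it sets $\ell_ms_m=(-t_m)\bmod\mathcal L_k$. Reduction is to the Voronoi cell, so stream $m$ has power at most $v_k/\ell_m^2$. Neither BS uses the other's data.

After reducing its output modulo $\mathcal L_k$, user $k$ sees $(u_k+z_k)\bmod\mathcal L_k$. A uniform input on this channel has mutual information at least $\log\operatorname{vol}(\mathcal L_k)-n\log(\pi e)$. With an outer code and $n\to\infty$, the rate $\log v_k$ is achievable.

Take $v_k=\bar\lambda\ell_m^2$ for an ordinary user in position $m$ at its own BS. Take $v_k=\bar\lambda\epsilon(1-2\beta)/(1+\epsilon)$ for an aligned user. The power of each BS is then at most $K\bar\lambda(1+o(1))=NP(1+o(1))$. After scaling by $1-o(1)$,
$$\liminf_N\frac{C_{\rm sum}}{2N}\ge\beta\log\bar\lambda+\psi(a),\tag{25}$$
where
$$\psi(a)=\int_{\beta-a}^{2\beta-2a}\log(1-u)\,du+a\log\frac{\epsilon(1-2\beta)}{1+\epsilon}.$$
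Differentiation gives
$$\psi'(0)=\log\frac{\epsilon(1-\beta)}{(1+\epsilon)(1-2\beta)},$$
which is positive exactly when $\epsilon\beta>1-2\beta$. Fix $a$ with $\psi(a)>\psi(0)$.

*An upper bound on $f$*

Let $\Pi_j$ project onto $\ker G_j$, and put $B_j=H_j\Pi_jH_j^H$. The Gram–Schmidt computation with $a=0$ gives $N^{-1}\log\det B_j\to\psi(0)$.

Since $\beta<1/2$, there are constants $c_1,c_2>0$, depending only on $\beta$ and $\epsilon$, such that almost surely for large $N$ [32],
$$B_j\succeq c_1I,\qquad G_jG_j^H\succeq c_1I,\qquad\|H_j\|^2\le c_2.$$
Put $c_3=1+c_2/c_1$.

Fix $\tau>0$ and any $\lambda\ge0$. Use primes for quantities computed at $\lambda_k'=\max(\lambda_k,\tau)$. Since $\Pi_j\preceq A_j'^{-1}\preceq\Pi_j+(c_1\tau)^{-1}I$,
$$B_j\preceq D_j'^{-1}+F_j'\preceq B_j+(c_3/\tau)I.$$
Let $p_j$ be the number of users outside cell $j$ with $\lambda_k<\tau$. The matrix $F_j-F_j'$ is positive semidefinite, with rank at most $p_j$ and norm at most $c_2$. Hence
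$$\begin{aligned}\log\det(I+D_jF_j)&\le\sum_{k\in\mathcal K_j}\log\lambda_k'+\log\det(D_j'^{-1}+F_j)\\&\le\sum_{k\in\mathcal K_j}\log\lambda_k'+\log\det B_j+\frac{Kc_3}{c_1\tau}+p_j\log c_3.\end{aligned}$$
Sum over the two cells, and attach one factor $c_3$ to each user with $\lambda_k<\tau$. This gives
$$f(\lambda)\le\sum_k\log(\lambda_k+c_3\tau)+\sum_j\log\det B_j+\frac{2Kc_3}{c_1\tau}.$$
By Jensen's inequality, the maximum over $\sum_k\lambda_k\le2NP$ satisfies
$$\limsup_N\frac{\max f}{2N}\le\beta\log(\bar\lambda+c_3\tau)+\psi(0)+\frac{\beta c_3}{c_1\tau}.\tag{26}$$

Choose $\tau$ large, and then $P_0$ large. For $P\ge P_0$, the right side of (25) exceeds that of (26) by at least $(\psi(a)-\psi(0))/2$. The theorem follows with $\delta=\psi(a)-\psi(0)$. ∎
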